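\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Monotone signatures of area contracting maps]{A sharp obstruction to monotone signatures for area contracting maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the signature of a period doubling cascade for an area contracting embedding of the disk. Suppose that the atoms of generation $n$ have diameters at most $\beta^n$ and mutual distances at least $\alpha^n$. We prove that if the map is $C^r$ and $\beta^r<\alpha$, then the signature is not eventually monotone. Neither bounded geometry nor any bound on the renormalized maps is required. The inequality is sharp for every finite $r\ge2$. Some geometric hypothesis is needed even for $C^\infty$ maps: the decreasing signature of Bowen, Franks and Young is realized by a $C^\infty$ embedding with constant Jacobian less than one and with neither sinks nor sources.
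\end{abstract}

\maketitle

\section{Introduction}

In 1976, Bowen and Franks \cite{BF} used a period doubling cascade to build a $C^1$ Kupka--Smale diffeomorphism of the sphere without sinks or sources. Franks and Young \cite{FY} made the construction $C^2$. We call the underlying map of the disk the {\bf BFY} model. A $C^\infty$ example was obtained in 1989 by Gambaudo, van Strien and Tresser \cite{GST}, from an area contracting map close to the Feigenbaum fixed point.

The two kinds of example are distinguished by their signature. This is the sequence $(\ell_n/2^n)$ of average linking numbers of the cascade, which converges for $C^1$ maps by a theorem of Gambaudo, Sullivan and Tresser \cite{GSuT}. It is the decreasing sequence $(1/2^n)$ for the {\bf BFY} model, and it oscillates for the maps of \cite{GST}. In 2003, Moreira \cite{Mo} proved that the signature of a $C^\infty$ area contracting map with \emph{bounded geometry} cannot be eventually monotone. This hypothesis asks for uniform bounds on all derivatives of the renormalized maps, of the scaling maps and of their inverses. It also asks for uniform bounds on the ratios of atoms and gaps in consecutive generations. It is restrictive: by de Carvalho, Lyubich and Martens \cite{CLM} and Hazard, Lyubich and Martens \cite{HLM}, such ratio bounds fail for the usual atoms of strongly dissipative H\'enon-like maps, for almost every value of the average Jacobian.

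The purpose of this work is to find how much geometry the obstruction needs. Let $\beta$ be the exponential rate of the largest diameter of an atom of generation $n$, and let $\alpha$ be the rate of the smallest distance between two such atoms. Our main result (Theorem \ref{main}) is that for an area contracting $C^r$ map with $\beta^r<\alpha$,
$$\sum_{j\le n}(\ell_{j+1}-2\ell_j)=O(n^\varepsilon)\qquad\text{for every }\varepsilon>0 .$$
The terms of this sum are odd, so the signature both increases and decreases between the generations $n$ and $n+n^\varepsilon$, for all large $n$. For $C^\infty$ maps the hypothesis reduces to $\alpha>0$ and $\beta<1$, which bounded geometry implies.

In the opposite direction (Theorem \ref{model}), the {\bf BFY} signature is realized by an area contracting $C^r$ map with $\beta^r=\alpha$, for every finite $r\ge 2$. It is also realized by an area contracting $C^\infty$ map, for which the exponential lower bound on the gaps fails as slowly as one wishes. So smoothness and dissipation alone do not exclude this signature.

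Two ideas of our proof come from \cite{Mo}. One is that a flat critical point is incompatible with exponential bounds on the atoms; the inequality $\beta^r<\alpha$ appears there in a remark, for maps with bounded geometry. The other is Courcelle's count of periodic points in the laps of a multimodal map \cite{Co}. Moreira applies these ideas to a limit of renormalizations. No such limit is available to us, and we work instead with pieces of orbits whose length is proportional to the generation. Our critical atoms are a finite time version of the critical points of Pujals and Rodriguez Hertz \cite{PRH}, in the form given by Crovisier and Pujals \cite{CP}. The use of a vanishing Lyapunov exponent to recover one-dimensional structure is familiar from the work of Crovisier, Lyubich, Pujals and Yang \cite{CLPY} on unicritical maps. The examples are planar analogues of the smooth interval maps of type $2^\infty$ obtained by accumulating rescaled copies at a flat point, as in \cite{MS}.

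Section 2 defines cascades, their signature and the two rates, and ends with the construction of the examples. The main theorem is stated in Section 3. Its proof uses two lemmas on the interval (3.1), a reduction to dimension one (3.2) and a count of critical atoms (3.3), and is completed in 3.4.

\section{Cascades of periodic orbits}

\subsection{Infinitely renormalizable maps}

Let $\D$ be the closed unit disk and let $f:\D\to\D$ be an orientation preserving $C^1$ embedding. It is \emph{area contracting} if $\det Df<1$ on $\D$.

A \emph{doubling cascade} for $f$ is a sequence of closed topological disks $D_0\supset D_1\supset\cdots$ such that $f^{2^n}(D_n)\subset D_n$ and the sets
$$D_n^i=f^i(D_n),\qquad 0\le i<2^n,$$
are pairwise disjoint. These sets are the \emph{atoms of generation $n$}. We read the upper index modulo $2^n$, so that $f(D_n^i)\subset D_n^{i+1}$. The atom $D_n^i$ contains exactly two atoms of the next generation, its \emph{children} $D_{n+1}^i$ and $D_{n+1}^{i+2^n}$. By Brouwer's theorem there is an orbit of period $2^n$ with one point in each atom of generation $n$.

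\subsection{The signature}

Fix an isotopy from the identity to $f$, through embeddings of $\D$ in the plane. For $z\ne z'$, let $\theta_1(z,z')$ be the variation of the argument of $z'-z$ along the isotopy, divided by $\pi$. Put
$$\theta_k(z,z')=\sum_{i=0}^{k-1}\theta_1(f^iz,f^iz').$$
These functions are continuous and symmetric. If $y\in D_{n+1}$ has period $2^{n+1}$, we set
\begin{equation}\label{ell}
\ell_{n+1}=\theta_{2^n}(y,f^{2^n}y).
\end{equation}
The two points are exchanged by $F=f^{2^n}$, so $\ell_{n+1}$ is an \emph{odd} integer. It does not change when $y$ is replaced by one of its iterates.

It does not depend on the periodic orbit either. Indeed, let $\psi$ be a continuous branch of $\frac1\pi\arg(z'-z)$ on the simply connected set $D_{n+1}\times D_{n+1}^{2^n}$. The function $\theta_{2^n}(z,z')+\psi(z,z')-\psi(Fz',Fz)$ is continuous and integer valued, hence constant, and it equals (\ref{ell}) at $(y,Fy)$.

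The \emph{signature} of the cascade is the sequence $\lambda_n=\ell_n/2^n$, $n\geq1$. We also use the odd integers
$$\tau_n=\ell_{n+1}-2\ell_n=2^{n+1}(\lambda_{n+1}-\lambda_n).$$
A change of isotopy adds the same integer to every $\lambda_n$ and does not affect $\tau_n$.

\begin{remark}\label{father}
In \cite{GSuT,Mo}, $\ell_{n+1}$ is the number of loops made in time $2^{n+1}$ by the vector joining $y$ to its \emph{father}, a point of period $2^n$ in $D_n$. In \cite[\S3.1]{Mo} each father lies between its two sons. In the plane this means that it links with each son as the sons link with each other, and the number of loops is then (\ref{ell}). We follow this convention. Formula (\ref{ell}) has the advantage of requiring no choice of father.
\end{remark}

\subsection{The geometry of a cascade}

Put
$$\Delta_n=\max_i\diam D_n^i,\qquad \delta_n=\min_{i\ne j}\dist(D_n^i,D_n^j),$$
$$\beta(f)=\limsup_{n\to\infty}\Delta_n^{1/n},\qquad \alpha(f)=\liminf_{n\to\infty}\delta_n^{1/n}.$$
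The cascade is understood in this notation. Every forward image of an atom of generation $n$ meets two atoms of generation $n+1$, so its diameter is at least $\delta_{n+1}$. In particular $\alpha(f)\le\beta(f)\le1$.

Bounded geometry in the sense of \cite{Mo} provides, among other things, constants $0<a_f<b_f<1$ with the following property. The diameters of the children of an atom, and the distance between them, are between $a_f$ and $b_f$ times the diameter of the atom. Hence $\alpha(f)\ge a_f>0$ and $\beta(f)\le b_f<1$.

\subsection{A dissipative BFY model}

\begin{theorem}\label{model}
Let $r\in\{2,3,\dots,\infty\}$ and let $(\varepsilon_n)_{n\ge1}$ be any sequence in $\{-1,1\}$. If $r=\infty$, let $(\eta_n)$ be any sequence of positive numbers tending to $0$. For every small $b>0$ there is a $C^r$ embedding $f:\D\to\D$ with $\det Df\equiv b$, which has a doubling cascade with the following properties.
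\begin{enumerate}
\item For a suitable isotopy, $\ell_1=1$ and $\tau_n=\varepsilon_n$ for all $n$. In particular $\varepsilon_n\equiv-1$ gives the signature $(1/2^n)$.
\item The map $f$ has exactly one orbit of period $2^n$ for each $n\ge0$, and no other periodic orbit. These orbits are hyperbolic saddles, and each father links with its sons as in Remark \ref{father}.
\item $\beta(f)\le1/16$. If $r<\infty$, then $\alpha(f)\ge16^{-r}$. If $r=\infty$, then $\delta_n\ge\eta_n^{\,n}$ for all large $n$.
\end{enumerate}
\end{theorem}

We use generalized H\'enon maps $(x,y)\mapsto(F(x)-by,x)$, whose orbits are the solutions of $x_{i+1}+bx_{i-1}=F(x_i)$. If $F$ is affine near all the odd terms of a solution, these terms can be eliminated. This is the classical decimation of a three-term recurrence. The even terms then solve an equation of the same form, with $b^2$ in place of $b$, so the renormalization is exact.

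\begin{proof}
\emph{Step 1: the maps.} Let $a=1/16$. We take real numbers $s_n$, $n\geq0$, whose signs will be chosen in Step 5. If $r<\infty$, let
$$|s_n|=a^{1-r}\Big(\frac{n+2}{n+1}\Big)^2 .$$
If $r=\infty$, let $|s_n|$ be nondecreasing and tend to infinity, with $2\le|s_n|\le n+2$ and $\eta_n|s_n|\to0$. Put $b_n=b^{2^n}$, and take $b$ so small that $b_n|s_n|\le10^{-3}$ for all $n$.

Fix two $C^\infty$ functions $\zeta$ and $g$ on $\R$. The function $\zeta$ is supported in $[-4,4]$, is bounded by $3$ in absolute value, and equals $x$ on $[-2,2]$. The function $g$ is nonincreasing, equals $1$ for $x\le1/4$, equals $0$ for $x\ge3/4$, and equals $2-3x$ on $[0.4,0.6]$. Set
$$G_n(x)=(1+b_n)g(x)+\frac{2ab_n}{s_n}\,\zeta\Big(\frac xa\Big)+a\,\zeta\Big(\frac{s_n(x-1)}a\Big),$$
$$F_n(x)=\sum_{k\ge n}\Big(\prod_{j=n}^{k-1}\frac a{s_j}\Big)G_k\Big(\frac x{a^{k-n}}\Big),\qquad H_n(x,y)=(F_n(x)-b_ny,\;x).$$
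The derivative of order $q$ of the $k$-th term of $F_0$ is at most
$$C_q|s_k|^q\,a^{-qk}\prod_{j<k}\frac a{|s_j|}.$$
For $q\le r<\infty$ this is $O(k^{-2})$. For $r=\infty$ it decays faster than any exponential. Thus $F_0$ is $C^r$, and so is every $F_n$.

We have $|F_n|\le1.1$, $F_n(x)=0$ for $x\ge2$, and $F_n(x)=G_n(x)+\frac a{s_n}F_{n+1}(x/a)$. It follows that
\begin{equation}\label{exact}
F_n(x)=\begin{cases}
1+b_n+\big(aF_{n+1}(x/a)+2b_nx\big)/s_n&\text{if }|x|\le2a,\\
(1+b_n)(2-3x)&\text{if }0.4\le x\le0.6,\\
s_n(x-1)&\text{if }|x-1|\le2a/|s_n|,
\end{cases}
\end{equation}
and that
\begin{equation}\label{plateau}
\begin{gathered}
F_n(x)\ge0.8\ \text{ if }x\le0.4,\qquad |F_n(x)|\le0.21\ \text{ if }x\ge0.6,\\
|F_n(x)-1|\le1.2\,a/|s_n|\ \text{ if }x\le1/4 .
\end{gathered}
\end{equation}
The linear map $(x,y)\mapsto(-by,x)$ multiplies the norm $(x^2+by^2)^{1/2}$ by $\sqrt b$. Hence $H_0$ maps the ellipse $x^2+by^2\le4$ into itself. We let $f$ be this embedding, after a diagonal linear change of coordinates taking the ellipse to $\D$. The change affects the estimates below only by constant factors.

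\smallskip
\emph{Step 2: the cascade.} The square $Q=[-3/2,3/2]^2$ lies in the ellipse, and $H_n(Q)\subset Q$. The affine maps
$$\xi_n^0(u,v)=\Big(au,\;1+\frac a{s_n}(u+b_nv)\Big),\qquad \xi_n^1(u,v)=\Big(1+\frac a{s_n}(u+b_nv),\;av\Big)$$
embed $Q$ in $Q$. A point of $\xi_n^0(Q)$ and a point of $\xi_n^1(Q)$ have first coordinates differing by at least $3/4$. Substitution in (\ref{exact}) gives, on $Q$,
\begin{equation}\label{conj}
H_n\circ\xi_n^0=\xi_n^1\circ H_{n+1},\qquad H_n\circ\xi_n^1=\xi_n^0 .
\end{equation}
The $2^n$ parallelograms $\xi_0^{w_0}\cdots\xi_{n-1}^{w_{n-1}}(Q)$, $w_j\in\{0,1\}$, are disjoint. By (\ref{conj}), $H_0$ maps each one into the one obtained by subtracting $1$ from $\sum w_j2^j$ modulo $2^n$. Therefore the sets $D_n=\xi_0^0\cdots\xi_{n-1}^0(Q)$ form a doubling cascade, with one atom of generation $n$ in each parallelogram. The return map to $D_n$ is affinely conjugate to $H_n|_Q$.

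\smallskip
\emph{Step 3: the periodic orbits.} Let $(x_i,x_{i-1})$ be a periodic orbit of $H_n$. Then $|x_i|\le1.1/(1-b_n)\le3/2$, and so $|x_{i+1}-F_n(x_i)|\le0.1\,a/|s_n|$.

Suppose first that every $x_i$ is in $[0.4,0.6]$. The numbers $u_i=x_i-1/2$ satisfy $u_{i+1}+b_nu_{i-1}=-3(1+b_n)u_i$, and taking the largest $|u_i|$ shows that they all vanish. The derivative at the fixed point $(1/2,1/2)$ has trace $-3(1+b_n)$ and determinant $b_n$, so this point is a saddle.

Otherwise (\ref{plateau}) gives an $i$ with $x_i\ge0.6$. By (\ref{plateau}) and (\ref{exact}) we then have, successively,
$$|x_{i+1}|\le1/4,\qquad |x_{i+2}-1|\le1.3\,a/|s_n|,\qquad |x_{i+3}|\le1.4\,a,$$
and the last two estimates keep alternating. Hence $(x_{i+5},x_{i+4})=\xi_n^0(x_{i+5}/a,x_{i+3}/a)$ lies in $\xi_n^0(Q)$. The orbit thus comes from a periodic orbit of $H_{n+1}$ of half its period. By induction, the periodic orbits of $H_0$ are exactly those coming from the fixed points $(1/2,1/2)$ of the maps $H_n$.

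\smallskip
\emph{Step 4: the geometry.} The linear part of $\xi_j^0$ or $\xi_j^1$ is $aL$, where $L(u,v)$ is $(u,c)$ or $(c,v)$, with $c=(u+b_jv)/s_j$. These maps $L$ do not increase the maximum norm, so $\Delta_n\le Ca^n$.

To bound $\delta_n$, use the norms $\|(u,v)\|_j=\max(|u|,nb_j|v|)$. We claim that
$$\|w\|_{j+1}\le(|s_j|+nb_j+1/n)\,\|Lw\|_j\qquad\text{for all }w=(u,v).$$
In the first case this follows from $nb_j^2|v|\le|s_j|\,nb_j|c|+nb_j|u|$. In the second it follows from $|u|\le|s_j||c|+b_j|v|$.

Take two points in distinct atoms of generation $n$. For some $k<n$, they are the images, under one map $\xi_0^{w_0}\cdots\xi_{k-1}^{w_{k-1}}$, of two points whose first coordinates differ by at least $3/4$. Since $\prod_{j<n}(1+nb_j+1/n)=e^{O(\log^2n)}$, the claim gives
$$\delta_n\ge e^{-o(n)}\prod_{j<n}\frac a{|s_j|}.$$
The product equals $a^{rn}(n+1)^{-2}$ if $r<\infty$, and is at least $(a/|s_n|)^n$ if $r=\infty$. This proves (3).

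\smallskip
\emph{Step 5: the signature.} Join the identity to $H_0$ by first contracting $y$ to $by$, then making a positive quarter turn, and finally applying the shears $(x,y)\mapsto(x+tF_0(y),y)$, $0\le t\le1$.

Consider the two points of the orbit of period $2$ of $H_n$, or one of them and the fixed point. Through the maps $\xi^0$ they give a pair of periodic points of $H_j$ for each $j\le n$. Let $(w_i,w_{i-1})$ be the difference of their $i$-th iterates under $H_j$. If $w_i=0$, then $w_{i+1}=-b_jw_{i-1}\ne0$. Let $\omega_j$ be the mean number of zeros, per unit length, of the piecewise affine interpolation of $(w_i)$.

For $j=0$, the difference vector crosses the horizontal direction only during the quarter turns. It crosses positively, once for each zero. So $\omega_0$ is the mean number of half turns per iterate. For $j=n$ the signs alternate, and $\omega_n=1$ for both kinds of pair.

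For $j<n$, the even terms of $(w_i)$ are $a$ times the terms of the sequence for $H_{j+1}$. The odd terms satisfy $w_i=(w_{i+1}+b_jw_{i-1})/s_j$. If $s_j>0$, inserting the odd terms does not change the number of zeros, so $\omega_j=\omega_{j+1}/2$. If $s_j<0$, the same argument applies to $(-1)^iw_i$, whose mean number of zeros is $1-\omega_j$. Thus $\omega_j=\Lambda_j(\omega_{j+1})$, where $\Lambda_j(\omega)$ is $\omega/2$ if $s_j>0$ and $1-\omega/2$ if $s_j<0$.

Both kinds of pair therefore have the same linking, which completes (2), and
$$\ell_{n+1}=2^n\,\Lambda_0\circ\cdots\circ\Lambda_{n-1}(1).$$
As $\Lambda_{n-1}(1)=1/2$, we obtain $\ell_1=1$ and $\tau_n=-\prod_{j\le n-2}\sgn s_j$. This gives every sequence of signs with $\tau_1=-1$. Conjugating by a reflection and adding a full turn to the isotopy replaces $\ell_n$ by $2^n-\ell_n$, and gives the remaining sequences.
\end{proof}

\section{Main result}

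\begin{theorem}\label{main}
Let $r\ge2$ be an integer and let $f$ be an orientation preserving, area contracting $C^r$ embedding of the disk. Suppose that $f$ has a doubling cascade with
$$\beta(f)^r<\alpha(f).$$
Then for every $\varepsilon>0$,
$$\tau_1+\dots+\tau_n=O(n^\varepsilon).$$
Consequently, for every large $n$ there are $n_0,n_1\in[n,n+n^\varepsilon]$ such that
$$\lambda_{n_0}<\lambda_{n_0+1}\qquad\text{and}\qquad\lambda_{n_1}>\lambda_{n_1+1}.$$
\end{theorem}

Together with Theorem \ref{model}, this gives the following.

\begin{corollary}\label{cor}
Consider doubling cascades of area contracting embeddings whose signature is eventually monotone.
\begin{enumerate}
\item If $f$ is $C^r$ with $2\le r<\infty$, then $\alpha(f)\le\beta(f)^r$. Equality occurs, with $0<\beta(f)<1$, for a map with signature $(1/2^n)$.
\item If $f$ is $C^\infty$ and $\beta(f)<1$, then $\alpha(f)=0$. Such maps exist with signature $(1/2^n)$, and $\delta_n^{1/n}$ can be kept above any given sequence tending to $0$, for all large $n$.
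\end{enumerate}
\end{corollary}

The first assertion of (2) contains the main theorem of \cite{Mo}. The rest of the paper proves Theorem \ref{main}.

\subsection{Two lemmas on the interval}

\begin{lemma}\label{lagrange}
Let $\phi$ be a real $C^r$ function on a compact interval $I$ of length $|I|\le1$. Suppose that $|\phi'|\le\eta$ at $r-1$ points of $I$ whose mutual distances are at least $d>0$. Then
$$|\phi(I)|\le|I|^r\sup|\phi^{(r)}|+r\eta\, d^{2-r}.$$
\end{lemma}

\begin{proof}
The Lagrange polynomial of $\phi'$ at these points is bounded on $I$ by $(r-1)\eta d^{2-r}$. It differs from $\phi'$ by at most $|I|^{r-1}\sup|\phi^{(r)}|$. Now integrate.
\end{proof}

The next lemma is a finite version of Courcelle's count. Let $\phi$ be a $C^1$ function on a compact interval $I$, whose derivative has at most $r-2$ zeros. Let $\Theta$ be a continuous function on $\{(t,t')\in I^2:t<t'\}$ such that
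$$\Theta(t,t')\in\tfrac12+\Z\iff\phi(t)=\phi(t').$$
When $\phi(t)\ne\phi(t')$, let $M(t,t')$ be the integer nearest to $\Theta(t,t')$.

Consider a binary tree of compact intervals. There is one interval $J\subset I$ of depth $0$, and each interval $P$ of depth at most $d$ contains two disjoint intervals of the next depth. Let $[t,t']$ be the gap between these two. Assume that $\phi(t)\ne\phi(t')$, and put $M(P)=M(t,t')$. Let $N_j$ be the sum of $M(P)$ over the intervals of depth $j$.

\begin{lemma}\label{euler}
The number $X=\sum_{j=0}^{d-1}(N_{j+1}-2N_j)$ satisfies $|X|\le4r^2$. If $\phi'$ has no zero in $J$, then $X=0$.
\end{lemma}

\begin{proof}
On an interval where $\phi$ is strictly monotone, $M$ is constant by continuity. This gives the last assertion.

The function $\phi$ takes each value at most $r-1$ times. Starting from any pair $(t,t')$, move $t'$ to the right end of $I$, and then move $t$ to the left end. During each move $\Theta$ is in $\frac12+\Z$ at most $r-1$ times, so it varies by at most $r$. Hence any two values of $M$ differ by at most $4r+1$.

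List the gaps from left to right as $G_1,\dots,G_{2k-1}$, where $k=2^d$, and let $M_1,\dots,M_{2k-1}$ be their values. The gaps with odd index are exactly those of depth $d$. Therefore
$$X=N_d-\sum_{j<d}N_j-N_0=\sum_{s=1}^{k-1}(M_{2s-1}-M_{2s})+(M_{2k-1}-N_0).$$
The convex hulls of the sets $G_{2s-1}\cup G_{2s}$ have disjoint interiors. The $s$-th term vanishes unless the corresponding interior contains a zero of $\phi'$. So $|X|\le(r-1)(4r+1)\le4r^2$.
\end{proof}

\subsection{Reduction to dimension one}

From now on $f$ satisfies the hypotheses of Theorem \ref{main}. These force $\alpha(f)>0$ and $\beta(f)<1$. Fix $0<\alpha<\beta<1$ with $\beta^r<\alpha$ such that, for all large $n$,
\begin{equation}\label{rates}
\Delta_n\le\beta^n,\qquad\delta_n\ge\alpha^{n-1}.
\end{equation}
Thus every forward image of an atom of large generation $m$ has diameter at least $\alpha^m$.

Extend $f$ to a $C^r$ embedding of a slightly larger disk, on which $0<\det Df\le b<1$. The function $\theta_1$ extends continuously to pairs of distinct points of that disk. The set $K=\bigcap_n\bigcup_iD_n^i$ is a Cantor set on which $f$ is conjugate to the dyadic adding machine. It carries a unique invariant probability measure $\mu$.

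\begin{lemma}\label{slow}
Let $\varepsilon>0$ and $N\ge1$. For $m$ large, $x\in K$ and $0\le k\le Nm$, the map $f^k$ is defined on the ball $B(x,\beta^{m/2})$. Its derivatives of orders $1,\dots,r$ have norm at most $e^{\varepsilon m}$ there.
\end{lemma}

\begin{proof}
Let $\chi^-\le\chi^+$ be the Lyapunov exponents of $\mu$. Area contraction gives $\chi^-<0$. We first show that $\chi^+\le0$. Otherwise put $\chi=\min(\chi^+,-\chi^-)>0$, and let $0<\eta<\chi/10$.

The Oseledets--Pesin reduction theorem \cite[Supplement]{KH} gives a point $x\in K$ and matrices $C_k$, $k\geq0$, with two properties. First, $\|C_k^{\pm1}\|\le Ce^{\eta k}$. Second, $C_{k+1}^{-1}Df(f^kx)C_k$ is diagonal, with first entry of modulus at least $e^{\chi-\eta}$ and second entry of modulus at most $e^{-\chi+\eta}$.

For large $n$, take $y\in K$ in the same atom of generation $n$ as $x$, but in the other child. Then $\alpha^n\le|f^ky-f^kx|\le\beta^n$ for all $k\geq0$. Put
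$$w_k=C_k^{-1}(f^ky-f^kx),\qquad l=\lfloor n\log(1/\beta)/(8\eta)\rfloor .$$
For $k\le2l$, the vector $w_{k+1}$ is the image of $w_k$ under the diagonal matrix plus an error matrix of norm $O(e^{2\eta k}\beta^n)=O(\beta^{n/2})$.

Use the maximum norm. The cone where the first coordinate dominates is invariant, and vectors in it are expanded by at least $e^{\chi/2}$ at each step. If $w_l$ is outside this cone, so are the earlier $w_k$, and each of the first $l$ steps contracts by at least the same factor. In both cases $\max(|w_0|,|w_{2l}|)\ge e^{\chi l/2}|w_l|$. This gives $e^{(\chi/2-3\eta)l}\le C'\alpha^{-n}$, which is false for large $n$ if $\eta$ is small. Hence $\chi^+\le0$.

Now let $\eta>0$ be arbitrary. There is $q$ with $\int\log\|Df^q\|\,d\mu<\eta q$. By unique ergodicity, the Birkhoff averages of $\log\|Df^q\|$ converge uniformly on $K$, and submultiplicativity gives $\|Df^k\|\le Ce^{\eta k}$ on $K$. So for some $q'$ we have $\|Df^{q'}\|\le e^{2\eta q'}$ on a neighbourhood $U$ of $K$. Consequently $\|Df^k\|\le C'e^{2\eta k}$ along every orbit segment contained in $U$.

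If $e^{2\eta N}\beta^{1/2}<1$ and $m$ is large, induction on $k$ shows that $B(x,\beta^{m/2})$ stays in $U$ for $Nm$ iterates. The chain rule and induction on $s$ then bound $\|D^sf^k\|$ on this ball by $(C''(k+1)e^{2\eta k})^{c_s}$, where $c_s$ depends only on $s$. It suffices to take $\eta$ small.
\end{proof}

We now fix the constants. Put $\rho=\sqrt b$, choose an integer $R\geq1$ with $\rho^R\le\alpha^{4r}$, and put $L=16rR$. Let $A\ge64r$ be an integer. Given $m$, set $n=Am$, and let $T$ be the power of $2$ in $[Rn,2Rn)$. Then
\begin{equation}\label{T}
\rho^T\le\alpha^{4rn},\qquad Lm\le T/4,\qquad 4rT\le Ln/2 .
\end{equation}
Fix $\varepsilon_0>0$ with $e^{10\varepsilon_0}\beta<1$ and $e^{2\varepsilon_0}\beta^r<\alpha$, and write $E=e^{\varepsilon_0m}$.

\emph{In all that follows, $m$ is large in terms of $f$ and these constants.} By Lemma \ref{slow}, the derivatives of $f^k$ of orders $1,\dots,r$ are bounded by $E$ on the balls $B(x,\beta^{m/2})$, for $x\in K$ and $k\le2Ln$. By (\ref{rates}), distinct atoms of a generation between $m$ and $n+1$ are at distance at least $\alpha^n$.

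Choose a point $x_i\in K\cap D_m^i$ for each $i$ modulo $2^m$. The closed ball $B_i=B(x_i,2\beta^m)$ contains the $\beta^m$-neighbourhood of $D_m^i$. We call the index $i$ \emph{regular} if
$$\|Df^T(x_i)\|\ge\beta^{m/4}.$$

\begin{lemma}\label{frequent}
For every $i$, one of the indices $i,i+T,\dots,i+(4r-1)T$ is regular.
\end{lemma}

\begin{proof}
Otherwise $\|Df^T\|\le\beta^{m/4}+2E\beta^m\le2\beta^{m/4}$ on each of the corresponding balls. Then $\diam f^{4rT}(D_m^i)\le2^{4r}\beta^{rm}\beta^m<\alpha^m$, a contradiction.
\end{proof}

After a regular index the atom collapses onto a curve, with an error far smaller than the gaps of generation $n$. Put $I=[-3\beta^m,3\beta^m]$.

\begin{lemma}\label{reduction}
Let $i$ be regular. There are unit vectors $u,e$ and a continuous map $p:B_i\to I$ such that, with $\sigma(t)=x_i+tu$ and $\Gamma=f^T\circ\sigma$, the following hold.
\begin{enumerate}
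\item For $z\in B_i$ and $0\le k\le2Ln$, we have $|f^kz-f^k\sigma(p(z))|\le b^{\min(k,T)}$.
\item We have $\langle\Gamma',e\rangle\ge\beta^{m/4}/2$ on $I$. If $z,z'\in B_i$ and $|f^Tz'-f^Tz|\ge\alpha^n$, then
$$|\langle f^Tz'-f^Tz,e\rangle|\ge\tfrac12|f^Tz'-f^Tz| .$$
\item If $z\in B_i$ and $\langle Df^T(z)v,e\rangle=0$, then $|Df^k(z)v|\le\beta^{-m/2}b^k|v|$ for $0\le k\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\|Df^T(x_i)\|$, and choose $u,e$ with $Df^T(x_i)u=\Lambda e$. Then $Df^T(x_i)^*e=\Lambda u$. On the ball $B'=B(x_i,5\beta^m)$ we have
\begin{equation}\label{const}
\|Df^T-Df^T(x_i)\|\le5E\beta^m\le\tfrac12\Lambda\beta^{m/2}.
\end{equation}
So the gradient of $h=\langle f^T,e\rangle$ is within $\frac12\Lambda\beta^{m/2}$ of $\Lambda u$. The level curves of $h$ are therefore graphs over the direction $u^\perp$, with slope at most $\beta^{m/2}$. The level curve through $z\in B_i$ reaches $\sigma(I)$ along an arc in $B'$ of length at most $3\beta^m$. Call its endpoint $\sigma(p(z))$. The map $p=(h\circ\sigma)^{-1}\circ h$ is continuous.

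Let $v$ be tangent to a level curve at $z\in B'$, and let $k\le T$. The vector $Df^k(z)v$ is orthogonal to $w=Df^{T-k}(f^kz)^*e$, and $Df^k(z)^*w=\nabla h(z)$. Comparing areas gives
$$|Df^k(z)v|=\det Df^k(z)\,\frac{|w|}{|\nabla h(z)|}\,|v|\le2E\beta^{-m/4}b^k|v|\le\beta^{-m/2}b^k|v| .$$
This proves (3). It also shows that, for $k\le T$, the $k$-th image of the arc has length at most $3\beta^{m/2}b^k$. Later iterates multiply the length at time $T$ by at most $E$, which proves (1).

By (\ref{const}), $|\Gamma'-\Lambda e|\le\frac12\Lambda\beta^{m/2}$. So all chords of $\Gamma$ are almost parallel to $e$. Now (2) follows from (1), because $b^T\le\alpha^{8rn}$.
\end{proof}

\subsection{Critical atoms}

\begin{definition}
An atom $D_m^i$ is \emph{critical} if there are an orbit segment $(z_k)_{|k|\le Lm}$ and nonzero vectors $v_k$, with $v_{k+1}=Df(z_k)v_k$, such that
$$\dist(z_k,D_m^{i+k})\le\alpha^{2m}\quad\text{and}\quad|v_k|\le\rho^k|v_0|\qquad\text{for }|k|\le Lm .$$
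We denote by $V_m$ the number of critical atoms of generation $m$.
\end{definition}

The definition applies to every generation and does not involve $A$. An atom that contains a critical atom is itself critical.

\begin{proposition}\label{count}
For $m$ large, $V_{Am}\le(r-2)V_m$.
\end{proposition}

\begin{proof}
Suppose that an atom $D_m^i$ contains $r-1$ critical atoms of generation $n=Am$. We shall reach a contradiction.

Put $S=Ln/2$. By Lemma \ref{frequent} and (\ref{T}), there is $s\in[S+T,2S]$ such that $i-s$ is regular. Let $\sigma$ and $p$ be given by Lemma \ref{reduction} for this index, and put $\Phi=f^{s+S}\circ\sigma$.

Let $(z_k),(v_k)$ be the data of one of these critical atoms, with $|v_0|=1$. Note that $z_k\in B_{i+k}$. For a unit vector $w$ at $z_{-S}$, put $w'=Df^S(z_{-S})w$. Then $|w'|\le E$ and
$$|\det(w',v_0)|\le b^S|v_{-S}|\le\rho^S .$$
Decompose $w'$ along $v_0$ and $v_0^\perp$, and apply $Df^S(z_0)$. This gives
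$$\|Df^{2S}(z_{-S})\|\le2E\rho^S .$$
Let $t=p(z_{-s})$. By Lemma \ref{reduction}(1), the point $f^{s-S}\sigma(t)$ is within $b^T$ of $z_{-S}$. Hence
$$|\Phi'(t)|\le E\,(2E\rho^S+Eb^T)\le\alpha^{3rn}.$$

Let $(z'_k)$ and $t'$ correspond to another of the critical atoms. The points $z_{T-s}$ and $z'_{T-s}$ are within $\alpha^{2n}$ of two distinct atoms of generation $n$. So
$$\alpha^n/2\le|z_{T-s}-z'_{T-s}|\le E|t-t'|+2b^T,$$
and therefore $|t-t'|\ge\alpha^{2n}$.

Apply Lemma \ref{lagrange} to each coordinate of $\Phi$, with $\eta=\alpha^{3rn}$ and $d=\alpha^{2n}$. Together with Lemma \ref{reduction}(1), it gives
$$\diam f^{s+S}(D_m^{i-s})\le2E(6\beta^m)^r+2r\alpha^{rn}+2b^T<\alpha^m .$$
This is the desired contradiction.
\end{proof}

\begin{proposition}\label{twist}
For $m$ large and $m<q\le Am$,
$$|\tau_{m+1}+\dots+\tau_q|\le4r^2\,V_m .$$
\end{proposition}

\begin{proof}
\emph{Step 1: cutting the cycle.} For $m$ large, $T$ divides $2^m$. Let $\dots<i_\nu<i_{\nu+1}<\cdots$ be the regular multiples of $T$. This sequence is periodic modulo $2^m$. All choices below are made periodically, and sums over $\nu$ run over one period. By Lemma \ref{frequent}, the number $k_\nu=i_{\nu+1}-i_\nu$ lies between $T$ and $4rT$.

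Let $\sigma_\nu,\Gamma_\nu,e_\nu,p_\nu$ be given by Lemma \ref{reduction} at $i_\nu$. Define
$$\phi_\nu=\langle f^{k_\nu}\circ\Gamma_\nu,\;e_{\nu+1}\rangle:I\to\R .$$
Take two points in different children of $D_m^{i_\nu}$. Their images under $f^{k_\nu+T}$ are at distance at least $\alpha^m$. Lemma \ref{reduction}(2) at $i_{\nu+1}$ and Lemma \ref{reduction}(1) at $i_\nu$ give
$$|\phi_\nu(I)|\ge\alpha^m/2-2b^T>E(6\beta^m)^r .$$
By Lemma \ref{lagrange} with $\eta=0$, the derivative $\phi_\nu'$ has at most $r-2$ zeros.

\smallskip
\emph{Step 2: local linking numbers.} Fix an argument $\pi c_\nu$ of $e_\nu$. When $\langle w'-w,e_\nu\rangle\ne0$, let $\psi_\nu(w,w')$ be the number in $(c_\nu-\frac12,c_\nu+\frac12)$ such that $\pi\psi_\nu(w,w')$ is an argument of $\pm(w'-w)$. Where it is defined, the function
$$M_\nu(w,w')=\theta_{k_\nu}(w,w')+\psi_\nu(w,w')-\psi_{\nu+1}(f^{k_\nu}w,f^{k_\nu}w')$$
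is symmetric, continuous and integer valued.

Let $P\subset D_m^{i_\nu}$ be an atom of generation $j$, with $m\le j\le q$. Take points $z,z'$ in its two children. Their iterates stay at distance at least $\alpha^n$. By Lemma \ref{reduction}(2) at $i_\nu$ and at $i_{\nu+1}$,
$$|\langle f^Tz'-f^Tz,e_\nu\rangle|\ge\alpha^n/2,\qquad|\langle f^{k_\nu+T}z'-f^{k_\nu+T}z,e_{\nu+1}\rangle|\ge\alpha^n/2 .$$
So $M_\nu(f^Tz,f^Tz')$ is defined. The children are connected, so this value depends only on $P$. Call it $M_\nu(P)$.

We claim that
\begin{equation}\label{sum}
\ell_{j+1}=\sum_\nu\ \sum_{P}M_\nu(P),
\end{equation}
where $P$ runs over the atoms of generation $j$ in $D_m^{i_\nu}$. To see this, follow the pair of periodic points in (\ref{ell}) for $2^j$ iterates, starting at one of the times $i_\nu+T$. Cut this orbit at all the times $i_\nu+T$. Each pair $(\nu,P)$ occurs exactly once. The terms $\psi_\nu$ cancel, since the unordered pair of points returns to itself. This proves (\ref{sum}).

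\smallskip
\emph{Step 3: passing to the interval.} With $z,z'$ as above, put $t=p_\nu(z)$ and $t'=p_\nu(z')$. Move $f^Tz$ and $f^Tz'$ along straight lines to $\Gamma_\nu(t)$ and $\Gamma_\nu(t')$. The points move by at most $b^T$, and their first $k_\nu$ iterates by at most $Eb^T$. The two scalar products in Step 2 therefore never vanish. Hence
$$t\ne t',\qquad\phi_\nu(t)\ne\phi_\nu(t'),\qquad M_\nu(P)=M_\nu(\Gamma_\nu(t),\Gamma_\nu(t')).$$
In particular, the images under $p_\nu$ of the atoms of generations $m,\dots,q+1$ in $D_m^{i_\nu}$ form a binary tree of compact intervals.

For $t<t'$ in $I$, put
$$\Theta_\nu(t,t')=\theta_{k_\nu}(\Gamma_\nu(t),\Gamma_\nu(t'))+\psi_\nu(\Gamma_\nu(t),\Gamma_\nu(t'))-c_{\nu+1}.$$
This function is defined and continuous, by Lemma \ref{reduction}(2). It belongs to $\frac12+\Z$ exactly when $\phi_\nu(t)=\phi_\nu(t')$. Otherwise its nearest integer is $M_\nu(\Gamma_\nu(t),\Gamma_\nu(t'))$.

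So Lemma \ref{euler} applies, with $d=q-m$, and gives numbers $X_\nu$. By (\ref{sum}),
$$\tau_{m+1}+\dots+\tau_q=\sum_\nu X_\nu,\qquad|X_\nu|\le4r^2 .$$
Moreover $X_\nu=0$ unless $\phi'_\nu$ vanishes in $p_\nu(D_m^{i_\nu})$.

\smallskip
\emph{Step 4: a zero of $\phi_\nu'$ produces a critical atom.} Suppose that $\phi'_\nu(t)=0$, where $t=p_\nu(z)$ and $z\in D_m^{i_\nu}$. Write $k=k_\nu$. For $0\le j\le k+T$ put
$$z_j=f^j\sigma_\nu(t),\qquad v_j=(f^j\circ\sigma_\nu)'(t),\qquad h_j=\rho^{-j}|v_j| .$$
By Lemma \ref{reduction}(1),
\begin{equation}\label{near}
\dist(z_j,D_m^{i_\nu+j})\le b^{T/4}\le\alpha^{2m}\qquad\text{for }j\ge T/4 .
\end{equation}
For $j\le T/2$, Lemma \ref{reduction}(2) and (\ref{T}) give
$$h_j\le E\rho^{-T/2}<\tfrac12\beta^{m/4}\rho^{-T}\le h_T .$$
At the other end, $z_k\in B_{i_{\nu+1}}$ and $\langle Df^T(z_k)v_k,e_{\nu+1}\rangle=\phi_\nu'(t)=0$. So Lemma \ref{reduction}(3) gives
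$$h_{k+j}\le\beta^{-m/2}\rho^jh_k<h_k\qquad\text{for }T/2\le j\le T .$$
Hence $h_j$ attains its maximum at some $j_0$ with $T/2<j_0<k+T/2$.

We have $|v_j|\le\rho^{j-j_0}|v_{j_0}|$ for all $j$, and $Lm\le T/4$. With (\ref{near}), this shows that $D_m^{i_\nu+j_0}$ is critical. Its index lies in $(i_\nu+T/2,\,i_{\nu+1}+T/2)$, and these intervals are disjoint modulo $2^m$. So at most $V_m$ of the numbers $X_\nu$ are nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $0<\varepsilon\le1$, and choose an integer $A\ge64r$ with $A^\varepsilon\ge r$. Take $m_0$ so large that Propositions \ref{count} and \ref{twist} hold for all $m\ge m_0$, and put $m_k=A^km_0$. Proposition \ref{count} gives
$$V_{m_k}\le r^kV_{m_0}\le r^k2^{m_0}.$$
Let $m_k<q\le m_{k+1}$. Applying Proposition \ref{twist} to $m_0,\dots,m_k$, we get
$$|\tau_{m_0+1}+\dots+\tau_q|\le4r^2\,2^{m_0}(1+r+\dots+r^k)\le8r^2\,2^{m_0}A^{k\varepsilon}\le8r^2\,2^{m_0}q^\varepsilon .$$
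This proves the first assertion.

Each $\tau_j$ is odd, so $|\tau_j|\ge1$. If the $\tau_j$ with $j\in[n,n+n^\varepsilon]$ all had the same sign, their sum would have modulus at least $n^\varepsilon$. The first assertion, with $\varepsilon/2$ in place of $\varepsilon$, excludes this for large $n$. Since $\tau_j$ has the sign of $\lambda_{j+1}-\lambda_j$, the theorem follows. \qed

\begin{remark}
For $r=2$, Proposition \ref{count} gives $V_{Am}=0$. Proposition \ref{twist} then contradicts the oddness of $\tau_j$. So in this case the argument shows more: \emph{every} doubling cascade of an area contracting $C^2$ embedding satisfies $\alpha(f)\le\beta(f)^2$, whatever its signature.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not know whether the sums in Theorem \ref{main} are bounded. We do not know whether an area contracting $C^\infty$ map with $\Delta_n\to0$, $\beta(f)=1$ and $\alpha(f)>0$ can have a monotone signature in an essential way, that is, when no choice of disks gives $\beta(f)<1$. Finally, the maps of Theorem \ref{model} are not real analytic, and we do not know whether the geometric hypothesis can be removed for analytic maps.
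\end{remark}

\end{document}
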